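\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Gc}{\overline{G}}

\title{Sharp Nordhaus--Gaddum bounds for the number of dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\partial(G)$ be the number of dominating sets of a graph $G$ on $n$ vertices. We prove the conjecture of Keough and Shane that $\partial(G)+\partial(\Gc)\le 2(2^{\lfloor n/2\rfloor}-1)(2^{\lceil n/2\rceil}-1)+2$. For $n\ge4$, equality holds only for the balanced complete bipartite graph and its complement. For large $n$ we also prove a stability version, extend the result to the domination polynomial at any fixed positive argument, and solve the corresponding problem for decompositions of $K_n$ into $r$ graphs asymptotically.
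\end{abstract}

\section{Introduction}

A set $S$ of vertices \emph{dominates} a graph $G$ if every vertex outside $S$ has a neighbour in $S$. We write $\partial(G)$ for the number of dominating sets of $G$. All graphs in this paper are finite and simple, and they need not be connected.

The number $\partial(G)$ is the value at $\lambda=1$ of the \emph{domination polynomial}
\[
D(G,\lambda)=\sum_{S\text{ dominates }G}\lambda^{|S|}.
\]
This polynomial has a probabilistic meaning. Put each of the $n$ vertices in $S$ independently with probability $p\in(0,1)$, and let $\varphi_p(G)$ be the probability that $S$ fails to dominate $G$. Then
\begin{equation}\label{eq:poly}
D(G,\lambda)=(1+\lambda)^n\bigl(1-\varphi_p(G)\bigr),\qquad p=\frac{\lambda}{1+\lambda}.
\end{equation}
The quantity $1-\varphi_p(G)$ is the domination reliability of Dohmen and Tittmann \cite{DT}.

Nordhaus and Gaddum \cite{NG} found the extreme values of the sum and the product of the chromatic numbers of a graph $G$ and its complement $\Gc$. The same problem has since been considered for many other invariants; see the survey \cite{AH}. Bal, Cutler and Pebody \cite{BCP} treat the number of cliques. F\"uredi, Kostochka, \v{S}krekovski, Stiebitz and West \cite{FKSSW} study versions in which the edges of $K_n$ are divided among more than two graphs.

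For dominating sets, Wagner \cite{W} proved that $\partial(G)+\partial(\Gc)\ge2^n$, and remarked that the upper bound appears to be much harder. To describe the natural candidate, put
\[
T_n=K_{\lfloor n/2\rfloor,\lceil n/2\rceil},\qquad
M_n=(2^{\lfloor n/2\rfloor}-1)(2^{\lceil n/2\rceil}-1).
\]
For $n\ge2$, a set dominates $\overline{T_n}$ exactly when it meets both parts. The dominating sets of $T_n$ are these sets and the two parts themselves. Thus $\partial(\overline{T_n})=M_n$ and $\partial(T_n)=M_n+2$.

\begin{conjecture}[Keough and Shane \cite{KS}]\label{conj}
Every graph $G$ on $n$ vertices satisfies $\partial(G)+\partial(\Gc)\le2M_n+2$.
\end{conjecture}

Keough and Shane checked this by computer for $n\le10$ and proved the weaker bound $2^{n+1}-2^{\lfloor n/2\rfloor}-2^{\lceil n/2\rceil-1}$. They also showed that all degrees of an extremal graph lie between $\lfloor n/2\rfloor-2$ and $\lceil n/2\rceil+1$. Recently Sanh \cite{S} proved the conjecture for bipartite graphs.

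We prove Conjecture~\ref{conj} for all graphs of all orders, without computer assistance. The proof is an induction in which vertices are removed from the sets being counted, but remain available as witnesses that a set is not dominating. Section~\ref{sec:steps} contains the induction steps. In Section~\ref{sec:main} we deduce the conjecture, determine the extremal graphs, and obtain sharp bounds on the product and the minimum of $\partial(G)$ and $\partial(\Gc)$. In Section~\ref{sec:random} we find the asymptotic minimum of $\sum_i\varphi_p(G_i)$ over all decompositions of $K_n$ into $r$ graphs, and prove a stability theorem for $r=2$. Section~\ref{sec:app} gives two applications, and Section~\ref{sec:disc} states some remaining questions.

\subsection{Notation and preliminaries}

Let $V$ be the vertex set of $G$, with $|V|=n\ge1$. Colour the edges of $G$ red and those of $\Gc$ blue. The red and blue neighbourhoods of a vertex $u$ are $R(u)$ and $B(u)$; they partition $V\setminus\{u\}$.

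A \emph{red face} is a subset of some $R(u)$, and a \emph{blue face} is a subset of some $B(u)$. These are the faces of the neighbourhood complexes of $G$ and $\Gc$ in the sense of Lov\'asz \cite{L}. Whenever we count faces, a set that is a face in both colours is counted twice.

For $L\subseteq V$, let $F(L)$ be the number of faces contained in $L$. The vertex $u$ witnessing such a face need not belong to $L$. For $x\in L$, let
\[
f_L(x)=F(L)-F(L\setminus\{x\})
\]
be the number of faces in $L$ that contain $x$.

A set fails to dominate $G$ exactly when it is a blue face, as observed by Heinrich and Tittmann \cite[Theorem 7]{HT}. Likewise, it fails to dominate $\Gc$ exactly when it is a red face. Hence
\begin{equation}\label{eq:faces}
\partial(G)+\partial(\Gc)=2^{n+1}-F(V).
\end{equation}
We compare $F(L)$ with $g(|L|)$, where
\begin{equation}\label{eq:g}
g(k)=2\bigl(2^{\lfloor k/2\rfloor}+2^{\lceil k/2\rceil}\bigr)-2,
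\qquad\text{so that}\qquad g(k)-g(k-1)=2^{\lceil k/2\rceil}.
\end{equation}
By \eqref{eq:faces}, Conjecture~\ref{conj} says that $F(V)\ge g(n)-2$.

One counting rule is used repeatedly. Suppose that $S_1,S_2,\dots$ are faces of the same colour, that all contain $x$, and that none is contained in an earlier one. Then
\begin{equation}\label{eq:count}
\text{at least $2^{|S_i|-i}$ subsets of $S_i$ contain $x$ and lie in none of $S_1,\dots,S_{i-1}$.}
\end{equation}
To see this, choose an element of $S_i\setminus S_l$ for each $l<i$, and take the subsets containing $x$ and all the chosen elements.

In asymptotic statements $n\to\infty$. Implied constants may depend on $p$ and $r$.

\section{Lower bounds on the number of faces through a vertex}\label{sec:steps}

Throughout this section we assume that every vertex is incident with edges of both colours. Given $L\subseteq V$, we look for a vertex $x\in L$ with $f_L(x)\ge2^{\lceil |L|/2\rceil}$, which is the increment in \eqref{eq:g}. For $u\in V$, write $R_L(u)=R(u)\cap L$ and $B_L(u)=B(u)\cap L$.

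\begin{lemma}\label{lem:even}
Let $|L|=2j\ge2$. Suppose that $L$ contains a face of size $j+1$, or that it contains faces of size $j$ in both colours. Then $f_L(x)\ge2^j$ for some $x\in L$.
\end{lemma}

\begin{proof}
Any vertex of a face of size $j+1$ in $L$ will do. So will any vertex common to a red and a blue face of size $j$ in $L$. We may therefore assume that $L$ is the disjoint union of a red face $P$ and a blue face $Q$, both of size $j$.

Choose $y\in P$ and $z\in Q$. By symmetry, assume that $yz$ is red. One of $R_L(y)$ and $B_L(y)$ has at least $j$ elements. If $R_L(y)$ does, take $x=z$. If $B_L(y)$ does, then it meets $P$, because it omits $z$. In that case take $x\in B_L(y)\cap P$.
\end{proof}

For sets of odd size there is one obstruction.

\begin{definition}
A set $L$ of size $2j+1\ge3$ is \emph{rigid} if, possibly after interchanging the colours, it has a partition $L=P\cup Q$ with $|P|=j+1$ and $|Q|=j$ such that
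\[
R_L(u)=Q\quad(u\in P),\qquad R_L(u)=P\quad(u\in V\setminus P).
\]
\end{definition}

In particular, if $V$ is rigid then $G$ or $\Gc$ is $T_n$.

\begin{lemma}\label{lem:odd}
Let $|L|=2j+1\ge3$, and suppose that $L$ contains a face of size $j+1$. Then $L$ is rigid, or $f_L(x)\ge2^{j+1}$ for some $x\in L$.
\end{lemma}

\begin{proof}
All faces in this proof are subsets of $L$. Put $e=2^{j-1}$ and assume that $f_L(x)<4e$ for every $x\in L$. Let $P$ be a face of size $j+1$, say a red one, and let $Q=L\setminus P$.

First suppose that $j=1$. Every singleton is a face in both colours, and every pair in $L$ meets $P$. Since vertices of $P$ lie in at most three faces, the red face $P$ is the only face of size two. Hence $R_L(u)=P$ for all $u\notin L$, and each vertex of $P$ has one edge of each colour inside $L$. If the edge inside $P$ were red, the vertex of $Q$ would make $P$ a blue face. So this edge is blue, and $L$ is rigid.

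Now let $j\ge2$. There is no face of size $j+2$. There is also no blue face of size $j+1$, since it would meet $P$ in a vertex lying in at least $2e+2e$ faces. Consequently
\begin{equation}\label{eq:types}
\bigl(|R_L(u)|,|B_L(u)|\bigr)=
\begin{cases}
(j,j)\text{ or }(j+1,j-1),&u\in L,\\
(j+1,j),&u\notin L.
\end{cases}
\end{equation}
In particular, every vertex of $L$ has a blue neighbour in $L$ and lies in at least $e/2$ blue faces.

\medskip\noindent\textit{Step 1: $P$ is the only red face of size $j+1$.}
Call such faces \emph{large}. By \eqref{eq:count}, a vertex in three large faces lies in at least $2e+e+e/2$ red faces. Together with its blue faces this gives $4e$, so each vertex is in at most two large faces. Since $4(j+1)>2|L|$, there are at most three large faces.

Let $Z$ be the set of vertices in two large faces. Each vertex of $Z$ lies in at least $3e$ red faces, so it lies in no blue face of size $j$.

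Suppose that there are at least two large faces. They intersect, so we can choose $x\in Z$. A blue neighbour $u$ of $x$ has $|B_L(u)|=j-1$, so $R_L(u)$ is a large face omitting $x$. Thus there are exactly three large faces, and
\[
|Z|\ge3(j+1)-(2j+1)=j+2.
\]
Any vertex $u$ with $|B_L(u)|=j$ would satisfy $Z\setminus\{u\}\subseteq R_L(u)$. This contradicts \eqref{eq:types}, whether or not $u\in L$. Therefore $L=V$, and $G$ is $(j+1)$-regular with exactly three distinct neighbourhoods.

Group the vertices into three classes according to their neighbourhoods in $G$. Each class is independent, and two classes are joined either completely or not at all. As the degree exceeds $n/2$, the graph $G$ contains a triangle. It is therefore complete tripartite, with classes of size $n-(j+1)=j$. This gives $3j=2j+1$, contrary to $j\ge2$.

\medskip\noindent\textit{Step 2: every $x\in P$ lies in at least $3e/2$ blue faces.}
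Since $x\notin R_L(x)$, Step 1 and \eqref{eq:types} give $|B_L(x)|=j$. For $u\in B_L(x)$ we have $x\notin R_L(u)$, so $|B_L(u)|=j$ for the same reason.

Suppose that all these sets $B_L(u)$ equal one set $T$. Then $T$ and $B_L(x)$ are disjoint and form the parts of a blue $K_{j,j}$. Blue degrees in $L$ are at most $j$, so the remaining vertex of $L$ has no blue neighbour in $L$. This is a contradiction. Hence $x$ lies in two distinct blue faces of size $j$, and \eqref{eq:count} proves the claim.

\medskip\noindent\textit{Step 3: $L$ is rigid.}
Suppose that some $R_L(u)$ contains a vertex $x\in P$ but is not contained in $P$. By \eqref{eq:count}, $x$ lies in at least $2e+e/2$ red faces. Step 2 then gives $f_L(x)\ge4e$, which we excluded. Since $|R_L(u)|\ge j$, it follows that
\begin{equation}\label{eq:alt}
R_L(u)\subseteq P\quad\text{or}\quad R_L(u)=Q\qquad\text{for every }u\in V.
\end{equation}
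Let $z\in Q$. Then $R_L(z)\subseteq P$, and every $y\in R_L(z)$ has $R_L(y)=Q$. If some $y_0\in P$ were outside $R_L(z)$, then \eqref{eq:types} and \eqref{eq:alt} would give $R_L(y_0)=P\setminus\{y_0\}=R_L(z)$. This is impossible, because vertices of $R_L(z)$ have no red neighbours in $P$.

Thus $R_L(z)=P$ for all $z\in Q$, and $R_L(y)=Q$ for all $y\in P$. Finally, $R_L(u)=P$ for $u\notin L$ by \eqref{eq:types} and Step 1.
\end{proof}

\begin{corollary}\label{cor:proper}
If every vertex is incident with edges of both colours, then $F(L)\ge g(|L|)-1$ for every proper subset $L$ of $V$.
\end{corollary}

\begin{proof}
We use induction on $|L|$. If $|L|\le1$ then $F(L)=g(|L|)$. Otherwise choose $u\notin L$. The faces $R_L(u)$ and $B_L(u)$ partition $L$, so Lemma~\ref{lem:even} or Lemma~\ref{lem:odd} applies. Unless $L$ is rigid, some $x\in L$ has $f_L(x)\ge2^{\lceil |L|/2\rceil}$, and the result follows from \eqref{eq:g} and the induction hypothesis.

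Suppose that $L=P\cup Q$ is rigid, with $|L|=2j+1$. All subsets of $P$ and of $Q$ are red faces. All proper subsets of $P$ are blue faces, as are all subsets of $Q=B_L(u)$. Hence
\[
F(L)\ge(2^{j+1}+2^j-1)+(2^{j+1}+2^j-2)=g(2j+1)-1.\qedhere
\]
\end{proof}

\section{The sharp Nordhaus--Gaddum bound for every order}\label{sec:main}

We first state the main theorem and a consequence. We then reduce the theorem to a proposition about regular graphs, which is proved at the end of the section.

\begin{theorem}\label{thm:main}
Every graph $G$ on $n\ge1$ vertices satisfies
\[
\partial(G)+\partial(\Gc)\le2(2^{\lfloor n/2\rfloor}-1)(2^{\lceil n/2\rceil}-1)+2.
\]
For $n\le3$, equality holds for all graphs. For $n\ge4$, it holds if and only if $G$ or $\Gc$ is $T_n$.
\end{theorem}

\begin{corollary}
For every graph $G$ on $n\ge4$ vertices,
\[
\min\{\partial(G),\partial(\Gc)\}\le M_n
\qquad\text{and}\qquad
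\partial(G)\,\partial(\Gc)\le M_n(M_n+2).
\]
Both bounds are attained by $T_n$. The second is attained only by $T_n$ and its complement.
\end{corollary}

\begin{proof}
For $T_n$ the two counts are $M_n+2$ and $M_n$. If neither $G$ nor $\Gc$ is $T_n$, the two counts are integers with sum at most $2M_n+1$.
\end{proof}

When both colours are regular of the same degree, neither lemma of Section~\ref{sec:steps} applies to $L=V$. In that case we remove two vertices at once.

\begin{proposition}\label{prop:regular}
Let $m\ge4$, and let $G$ be an $m$-regular graph on $2m+1$ vertices. Then there are distinct vertices $u,x$ such that at least $3\cdot2^m$ faces meet $\{u,x\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$ the sum is $1+1$, for $n=2$ it is $3+1$, and for $n=3$ it is $7+1$ or $5+3$. In each case equality holds. Equality for $T_n$ was checked in the introduction.

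Let $n\ge4$, and suppose that neither $G$ nor $\Gc$ is $T_n$. By \eqref{eq:faces}, it suffices to prove
\begin{equation}\label{eq:goal}
F(V)\ge g(n)-1.
\end{equation}

Suppose first that all edges at some vertex $v$ have one colour, say red. The $2^{n-1}$ subsets of $V\setminus\{v\}$ are red faces. The colouring induced on any three other vertices has eight faces of its own, by \eqref{eq:faces} and the case $n=3$. Keeping the blue ones and adding $v$ to the red ones gives eight further faces. So $F(V)\ge2^{n-1}+8$. This proves \eqref{eq:goal}, since $g(4)=14$, $g(5)=22$, and $g(n)\le2^{n-1}$ for $n\ge6$.

We may now assume that every vertex is incident with both colours. By Corollary~\ref{cor:proper} and \eqref{eq:g}, a vertex $x$ with $f_V(x)\ge2^{\lceil n/2\rceil}$ is enough to prove \eqref{eq:goal}.

\medskip\noindent\textit{Case 1: $n=2m$.}
We are done if Lemma~\ref{lem:even} applies to $V$. Otherwise, after interchanging the colours if necessary, every vertex has red degree $m$ and blue degree $m-1\ge1$.

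Fix a vertex $x$. If all its red neighbours had the same red neighbourhood, then $G$ would be $K_{m,m}$. So $x$ lies in two distinct red faces of size $m$. It also lies in a blue face of size $m-1$. By \eqref{eq:count},
\[
f_V(x)\ge2^{m-1}+2^{m-2}+2^{m-2}=2^m.
\]

\noindent\textit{Case 2: $n=2m+1$.}
The set $V$ is not rigid. Hence Lemma~\ref{lem:odd} gives the required vertex if there is a face of size $m+1$. Otherwise $G$ is $m$-regular, so $m$ is even.

If $m=2$, then $G=C_5$ and $F(V)=22=g(5)$. If $m\ge4$, take $u,x$ from Proposition~\ref{prop:regular}. Corollary~\ref{cor:proper} gives
\[
F(V)\ge3\cdot2^m+F(V\setminus\{u,x\})\ge3\cdot2^m+g(n-2)-1=g(n)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Both colours are $m$-regular. Let $A$ be a largest set of vertices that all have the same red neighbourhood or all have the same blue neighbourhood. Fix $u\in A$.

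If $|A|\ge2$, name the colours so that the common neighbourhood is red. If $|A|=1$, name them so that at least half of the $m^2$ edges between $R(u)$ and $B(u)$ are red. Put $X=R(u)$ and $Y=V\setminus X$. Then $A\subseteq Y$ and $|Y|=m+1$. Also $|A|\le m$, since each vertex of $X$ is joined in red to all of $A$.

\medskip\noindent\textit{Step 1.}
We find $x\in X$ with red neighbours $w,w'\in Y\setminus\{u\}$ such that $w\notin A$ and $B(w)\ne B(w')$.

If $|A|=1$, some $x\in X$ has at least $m/2\ge2$ red neighbours in $B(u)=Y\setminus\{u\}$. Any two of them will do, because all blue neighbourhoods are distinct.

If $|A|\ge2$, choose $w\in Y\setminus A$ and $w'\in A\setminus\{u\}$. The vertex $w$ has no red neighbour in $A$, so it has fewer than $m$ red neighbours in $Y$. Let $x$ be a red neighbour of $w$ in $X$. By the maximality of $A$ we have $R(w)\ne X$, so $B(w)$ meets $X$. Since $B(w')\subseteq Y$, the two blue neighbourhoods differ.

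\medskip\noindent\textit{Step 2.}
The vertex $x$ has at least $|A|+1$ red neighbours in $Y$, and therefore
\[
|X\setminus R(x)|=|R(x)\cap Y|>|A|.
\]
By the maximality of $A$, some $x'\in X\setminus R(x)$ satisfies $R(x')\ne R(x)$. Then $x'\neq x$ and $xx'$ is blue. Also $x$ has a blue neighbour $y\in Y$, because $|Y|>m$. Here $y\ne u$, so $uy$ is blue.

\medskip\noindent\textit{Step 3.}
We count five disjoint types of faces using \eqref{eq:count}. Put $e=2^{m-1}$.
\[
\begin{array}{c|c|c|c}
\text{colour}&\text{intersection with }\{u,x\}&\text{neighbourhoods used}&\text{lower bound}\\ \hline
\text{red}&\{u\}&R(x),\ R(x')&3e/2\\
\text{red}&\{x\}&R(u),\ R(w)&3e/2\\
\text{blue}&\{u\}&B(w),\ B(w')&3e/2\\
\text{blue}&\{x\}&B(x')&e\\
\text{blue}&\{u,x\}&B(y)&e/2
\end{array}
\]
The total is $6e=3\cdot2^m$.
\end{proof}

\section{Nordhaus--Gaddum bounds for random sets and several parts}\label{sec:random}

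Fix an integer $r\ge2$ and a probability $p\in(0,1)$, and put $q=1-p$. An \emph{$r$-decomposition} of $K_n$ is a list $G_1,\dots,G_r$ of spanning subgraphs whose edge sets partition $E(K_n)$. We regard the edges of $G_i$ as having colour $i$, and write $N_i[u]$ for the closed neighbourhood of $u$ in $G_i$. Define
\[
\mu=\min\{q^{n_1}+\dots+q^{n_r}: n_i\in\mathbb Z_{\ge0},\ n_1+\dots+n_r=n\}.
\]
By convexity, the minimum is attained when the $n_i$ differ by at most one. In particular, $\mu=\Theta(q^{n/r})$.

\begin{theorem}\label{thm:parts}
The minimum of $\varphi_p(G_1)+\dots+\varphi_p(G_r)$ over all $r$-decompositions of $K_n$ is $(r+o(1))\mu$.
\end{theorem}

\begin{theorem}\label{thm:stable}
Let $r=2$. Then $\varphi_p(T_n)+\varphi_p(\overline{T_n})\le2\mu$. There are constants $c>0$ and $n_0$, depending only on $p$, such that
\[
\varphi_p(G)+\varphi_p(\Gc)\ge(2+c)\mu
\]
whenever $G$ has $n\ge n_0$ vertices and neither $G$ nor $\Gc$ is $T_n$.
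\end{theorem}

Both results rest on a structural statement. Call $u$ and $v$ \emph{twins} if $uw$ and $vw$ have the same colour for all $w\notin\{u,v\}$. This is an equivalence relation. The edges inside a twin class all have one colour, as do the edges between any two classes.

\begin{proposition}\label{prop:twins}
If an $r$-decomposition satisfies $\sum_i\varphi_p(G_i)\le(r+1)\mu$, then $|N_i[u]|=n/r+O(1)$ for all $i$ and $u$, and there are $O(1)$ twin classes.
\end{proposition}

In the proofs, $S$ is the random set and $E(X)$ is the event $S\cap X=\emptyset$. Thus $\Pr(E(X))=q^{|X|}$, and $S$ fails to dominate $G_i$ exactly when some $E(N_i[u])$ occurs.

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
For the upper bound, divide $V$ into parts $V_j$, $j\in\mathbb Z_r$, as evenly as possible. Give an edge with ends in $V_j$ and $V_l$ the colour $j+l$ modulo $r$, including when $j=l$. If $u\in V_j$, then $N_i[u]\supseteq V_{i-j}$. So a set meeting every part dominates every $G_i$, and $\varphi_p(G_i)\le\mu$.

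For the lower bound, take any sequence of decompositions with $n\to\infty$ that satisfy the hypothesis of Proposition~\ref{prop:twins}. It suffices to prove the bound along a subsequence. We may assume that the number of twin classes is constant, and that $|C|/n$ tends to a limit $w_C$ for each class $C$. Call $C$ \emph{big} if $w_C>0$. The weights of the big classes sum to one.

For a big class $C$, let $X_i(C)=\bigcap_{u\in C}N_i[u]$. The sets $X_1(C),\dots,X_r(C)$ partition $V$, and $N_i[u]=X_i(C)\cup\{u\}$ for $u\in C$. Hence
\begin{equation}\label{eq:row}
|X_i(C)|=\frac nr+O(1),\qquad \sum_{i=1}^r q^{|X_i(C)|}\ge\mu.
\end{equation}
If $E(X_i(C))$ occurs and $S$ dominates $G_i$, then $C\subseteq S$. This has probability at most $q^{|X_i(C)|}p^{|C|}=o(\mu)$.

Pass to a further subsequence on which all ratios $|X_i(C)\triangle X_i(C')|/n$ converge. Call two big classes \emph{$i$-close} if this limit is zero. This is an equivalence relation. If $C$ and $C'$ are not $i$-close, then $|X_i(C)\cup X_i(C')|\ge n/r+\Omega(n)$, so $E(X_i(C))\cap E(X_i(C'))$ has probability $o(\mu)$. Therefore, if no two of $C_1,\dots,C_s$ are $i$-close,
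\begin{equation}\label{eq:union}
\Pr\Bigl(S\text{ fails to dominate }G_i,\text{ and }\bigcup_{l=1}^sE(X_i(C_l))\text{ occurs}\Bigr)
\ge\sum_{l=1}^s q^{|X_i(C_l)|}-o(\mu).
\end{equation}

For a family of mutually $i$-close classes, the sets $X_i(C)$ have a common vertex $x$ once $n$ is large. All classes of the family then lie in $N_i[x]$, so their total weight is at most $1/r$. From each maximal such family choose a class with $|X_i(C)|$ smallest, and apply \eqref{eq:union}. This gives
\[
\varphi_p(G_i)\ge r\sum_{C\text{ big}}w_C\,q^{|X_i(C)|}-o(\mu).
\]
Summing over $i$ and using \eqref{eq:row}, we obtain $\sum_i\varphi_p(G_i)\ge r\mu-o(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For $r=2$, the construction in the preceding proof consists of $T_n$ and its complement. This proves the first assertion.

If the second fails, there is a sequence of graphs $G$ with $n\to\infty$, none equal to $T_n$ or $\overline{T_n}$, such that
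\begin{equation}\label{eq:near}
\varphi_p(G)+\varphi_p(\Gc)\le(2+o(1))\mu.
\end{equation}
Put $G_1=G$ and $G_2=\Gc$, and pass to a subsequence as above. Since $X_2(C)=V\setminus X_1(C)$, being $1$-close and being $2$-close are the same. Mutually close classes have total weight at most $1/2$, so there are big classes $C,C'$ that are not close. By \eqref{eq:row} and \eqref{eq:union}, these two classes already contribute at least $2\mu-o(\mu)$ to the left side of \eqref{eq:near}.

Suppose that some $N_i[u]$ contains neither $X_i(C)$ nor $X_i(C')$. Choose $y\in X_i(C)\setminus N_i[u]$ and $y'\in X_i(C')\setminus N_i[u]$. The event that $S$ avoids $N_i[u]$ and contains $y$ and $y'$ has probability $\Omega(\mu)$. It implies that $S$ fails to dominate $G_i$, and it is disjoint from $E(X_i(C))\cup E(X_i(C'))$. For large $n$ this contradicts \eqref{eq:near}.

Thus, for large $n$, every $N_i[u]$ contains $X_i(C)$ or $X_i(C')$. Suppose that $N_1[u]\supseteq X_1(C)$. Then $N_2[u]\subseteq X_2(C)\cup\{u\}$. This set cannot contain $X_2(C')$, because $|X_2(C')\setminus X_2(C)|=\Omega(n)$. So $N_2[u]\supseteq X_2(C)$, which makes $u$ a twin of the vertices of $C$. In the same way, $N_1[u]\supseteq X_1(C')$ implies $u\in C'$. Hence $V=C\cup C'$.

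The edges between $C$ and $C'$ have one colour. All degrees are $n/2+O(1)$, so the edges inside each class have the other colour. Thus $G$ or $\Gc$ is complete bipartite with parts $C,C'$. By assumption their sizes differ by at least two. A direct calculation for each parity of $n$ gives
\[
q^{|C|}+q^{|C'|}\ge\tfrac12(q+q^{-1})\mu.
\]
Now \eqref{eq:union} yields $\varphi_p(G)+\varphi_p(\Gc)\ge(q+q^{-1}-o(1))\mu$. Since $q+q^{-1}>2$, this contradicts \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twins}]
We first bound the degrees, then group together vertices with nearly equal neighbourhoods, and finally split each group into twin classes.

\medskip\noindent\textit{Step 1.}
From $q^{|N_i[u]|}\le\varphi_p(G_i)=O(q^{n/r})$ we get $|N_i[u]|\ge n/r-O(1)$. As $\sum_i|N_i[u]|=n+r-1$, it follows that $|N_i[u]|=n/r+O(1)$. So there is a constant $\alpha>0$ such that
\begin{equation}\label{eq:alpha}
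\Pr(E(N_i[u]))\ge\alpha\mu\qquad\text{for all $i$ and $u$.}
\end{equation}

\noindent\textit{Step 2.}
Fix an integer $M>2(r+1)/\alpha$ and a positive integer $h$ with $Mq^h\le1$. Say that $u$ and $v$ are \emph{$i$-separated} if both $N_i[u]\setminus N_i[v]$ and $N_i[v]\setminus N_i[u]$ have at least $h$ elements. For such a pair, each of the events $E(N_i[u])$ and $E(N_i[v])$ has conditional probability at most $q^h$ given the other.

If $u_1,\dots,u_M$ were pairwise $i$-separated, Bonferroni's inequality would give
\[
\varphi_p(G_i)\ge\Bigl(1-\frac{M-1}{2}q^h\Bigr)\sum_{l=1}^M\Pr(E(N_i[u_l]))
\ge\frac{M\alpha\mu}{2}>(r+1)\mu.
\]
So a maximal set of pairwise $i$-separated vertices has fewer than $M$ elements. By maximality and Step 1, every vertex $u$ satisfies $|N_i[u]\triangle N_i[v]|=O(1)$ for some $v$ in this set.

Assign each $u$ to one such $v$, and do this for every colour. This partitions $V$ into at most $M^r$ groups. Within a group, any two closed neighbourhoods of the same colour differ in $O(1)$ vertices.

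\medskip\noindent\textit{Step 3.}
Fix a group $U$ and a vertex $v\in U$. For each colour $i$, let
\[
W_i=\bigcup_{u\in U}\bigl(N_i[v]\setminus N_i[u]\bigr).
\]
Choose $u_1,\dots,u_t\in U$ successively until this union is exhausted, with each $u_l$ contributing a new element $y_l$. Then $y_l\notin N_i[u_l]$, whereas $y_l\in N_i[u_s]$ for $s<l$. The events
\[
E(N_i[u_l])\cap\{y_l\in S\},\qquad l=1,\dots,t,
\]
are therefore disjoint, and each implies that $S$ fails to dominate $G_i$. By \eqref{eq:alpha}, $tp\alpha\mu\le(r+1)\mu$. Hence $t=O(1)$ and $|W_i|=O(1)$.

Put $W=\{v\}\cup W_1\cup\dots\cup W_r$. If $u\in U$ and $y\notin W\cup\{u\}$, then $uy$ has the same colour as $vy$. So two vertices of $U\setminus W$ are twins whenever they send the same colour to each vertex of $W$. It follows that $U$ meets at most $|W|+r^{|W|}=O(1)$ twin classes.
\end{proof}

\section{Applications}\label{sec:app}

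\subsection{Domination polynomials}

Theorem~\ref{thm:stable} and \eqref{eq:poly} give the following weighted form of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:poly}
For every $\lambda>0$ there is an $n_0$ such that, among graphs on $n\ge n_0$ vertices, $D(G,\lambda)+D(\Gc,\lambda)$ is maximized precisely by $T_n$ and its complement.
\end{corollary}

\begin{remark}\label{rem:lambda}
The threshold must depend on $\lambda$. Indeed, $D(G,\lambda)+D(\Gc,\lambda)$ equals $2(1+\lambda)^n$ minus the sum of $\lambda^{|S|}$ over all faces $S$. If $n=4t+1\ge5$, then $T_n$ has a face of size $2t+1$, while a $2t$-regular graph has none. For fixed $n$ and sufficiently large $\lambda$, the regular graph gives the larger value.
\end{remark}

\subsection{Connected graphs with connected complements}

The extremal graphs in Theorem~\ref{thm:main} are excluded if both $G$ and $\Gc$ must be connected. Under this restriction, the maximum of $\partial(G)+\partial(\Gc)$ is
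\[
2M_n+2-\Theta(2^{n/2}).
\]
The upper bound follows from Theorem~\ref{thm:stable} with $p=1/2$.

For the lower bound, let $n\ge4$ and delete one edge from $T_n$. The resulting graph and its complement are connected. Every red or blue neighbourhood lies in the union of one part of $T_n$ with the ends of the deleted edge. There are thus $O(2^{n/2})$ faces, and \eqref{eq:faces} gives the bound.

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} determines the maximum of $\partial(G)+\partial(\Gc)$, with all extremal graphs, for every order. For three or more parts, Theorem~\ref{thm:parts} determines only the leading term of the total number of non-dominating sets. We do not know whether the construction in its proof is exactly optimal for large $n$.

One can also fix the size of the dominating sets. Remark~\ref{rem:lambda} shows that $T_n$ is not always extremal in this setting when $n$ is odd. That example does not apply to even orders, and our induction does not distinguish faces by size.

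\begin{question}
Let $n$ be even and $2\le t\le n/2$. Does $K_{n/2,n/2}$ maximize the coefficient of $\lambda^t$ in $D(G,\lambda)+D(\Gc,\lambda)$ among graphs on $n$ vertices?
\end{question}

\end{document}
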